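\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks, citecolor = blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\newcommand{\dmu}{\,\mathrm d\mu}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\pp}{p(\cdot)}
\newcommand{\ppr}{p'(\cdot)}

\title[Doob's inequality on weighted variable Lebesgue spaces]{A characterization of Doob's maximal inequality on weighted variable Lebesgue spaces}
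\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for an arbitrary filtration, the exponents with $p_->1$ for which Doob's maximal inequality holds on $L^{\pp}$ over a probability space. The answer is one explicit conditional moment bound, involving $1/p-\E_t(1/p)$ and the masses of the atoms. The same bound characterizes the weak type inequality for all exponents $1\le\pp\le\infty$, and the dual Doob inequality when $p_+<\infty$. For weighted spaces over $\sigma$-finite measures and $1<p_-\le p_+<\infty$, we show that Doob's inequality is equivalent to a Muckenhoupt condition together with the existence of a compatible density, a notion introduced on $\R^n$ by Gon\c{c}alves, Oikari and Roberts. The filtration need not be atomic, regular or discrete. As applications, we characterize Burkholder's inequalities for martingale transforms and the square function, and we show that only constant exponents are allowed for Brownian motion. Finally, we show that Diening's averaging criterion fails for general filtrations, even without weights.
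\end{abstract}
\maketitle

\section{Introduction and main results}
Let $(\Omega,\F,\mu)$ be a measure space and $(\F_t)_{t\in T}$ a filtration, indexed by a totally ordered set $T$, such that $\mu$ is $\sigma$-finite on each $\F_t$. Doob's maximal operator is
\[
Mf:=\esssup_{t\in T}\E_t|f|,
\]
where $\E_t$ is the conditional expectation given $\F_t$. Doob's inequality \cite{Doo53} states that $M$ is bounded on $L^p$ for $1<p\le\infty$. Given a weight $w$, let $\|f\|_{L^p_w}:=\|fw\|_{L^p}$. Izumisawa and Kazamaki \cite{IK77} introduced the martingale $A_p$ condition
\begin{equation}\label{eq:Ap}
(\E_tw^{p})^{1/p}(\E_tw^{-p'})^{1/p'}\le K,\qquad t\in T.
\end{equation}
For $1<p<\infty$ it characterizes the boundedness of $M$ on $L^p_w$, whatever the filtration; see \cite{Jaw86,TT13}.

Now let the exponent be a measurable function $p=\pp:\Omega\to[1,\infty]$, with essential infimum $p_-$ and essential supremum $p_+$. The variable Lebesgue space $L^{\pp}$ is given by the norm
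\[
\|f\|_{\pp}:=\inf\Bigl\{\lambda>0:\int_\Omega|f/\lambda|^{p}\dmu\le1\Bigr\},
\]
where $s^\infty:=0$ for $s\le1$ and $s^\infty:=\infty$ for $s>1$. The problem we study is to find the exponents for which Doob's inequality holds on $L^{\pp}$.

For the Hardy--Littlewood maximal operator on $\R^n$ and
\begin{equation}\label{eq:bounds}
1<p_-\le p_+<\infty,
\end{equation}
the corresponding problem is well understood. Diening \cite{Die05} gave a criterion in terms of averages over disjoint cubes, and Lerner \cite{Ler26b} recently found an integral test. Kopaliani \cite{Kop07} showed that single cubes suffice if $\pp$ is constant near infinity; see \cite{ADK,Sha26a} for unbounded exponents and for spaces of homogeneous type.

Much less is known for martingales. Aoyama \cite{Aoy09} proved Doob's inequality for exponents that are measurable with respect to every $\F_t$. Nakai and Sadasue \cite{NS13} showed that this is not necessary, by producing examples from pointwise multipliers of martingale $\mathrm{BMO}$. Jiao, Zhou, Hao and Chen \cite{JZHC16} and Jiao, Weisz, Wu and Zhou \cite{JWWZ20} proved the inequality under \eqref{eq:bounds} when each $\sigma$-algebra is generated by atoms and
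\begin{equation}\label{eq:LH}
\mu(Q)^{p_-(Q)-p_+(Q)}\le C\qquad\text{for all atoms }Q.
\end{equation}
Here $\mu$ is a probability measure and $p_\pm(Q)$ are the essential bounds of $p$ on $Q$. Weisz \cite{Wei21} obtained the dual Doob and Burkholder--Davis--Gundy inequalities under a hypothesis of the same type. Condition \eqref{eq:LH} plays the role of log-H\"older continuity and is the standard assumption in the theory of variable martingale Hardy spaces. To our knowledge, no necessary and sufficient condition was known, even for general atomic filtrations.

Our first result gives such a condition for every filtration on a probability space. Let $D_t$ be the \emph{diffuse part} of $\F_t$, that is, the complement of the union of its atoms. Put
\[
\pi_t:=\sum_{Q\text{ atom of }\F_t}\mu(Q)\1_Q,
\qquad
\delta_t:=\frac1p-\E_t\Bigl(\frac1p\Bigr).
\]
On $D_t$ we have $\pi_t=0$, and we use the conventions $0^0=1$ and $0^{-s}=\infty$ for $s>0$.

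\begin{theorem}\label{thm:prob}
Let $\mu$ be a probability measure and let $p:\Omega\to[1,\infty]$ be measurable. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item There exists $c>0$ such that, for all $t\in T$, almost everywhere
\begin{equation}\label{eq:L}
\E_t\Bigl[\bigl(c\,\pi_t^{\delta_t}\bigr)^{p}+\bigl(c\,\pi_t^{-\delta_t}\bigr)^{p'}\Bigr]\le1.
\end{equation}
\item The operators $\E_t$, $t\in T$, are uniformly bounded on $L^{\pp}$.
\item $\lambda\|\1_{\{Mf>\lambda\}}\|_{\pp}\lesssim\|f\|_{\pp}$ for all $f$ and $\lambda>0$.
\end{enumerate}
If $p_->1$, they are equivalent to Doob's inequality:
\begin{enumerate}
\item[\upshape(d)] $M$ is bounded on $L^{\pp}$.
\end{enumerate}
If $p_+<\infty$, they are equivalent to the dual Doob inequality:
\begin{enumerate}
\item[\upshape(e)] $\|\sum_{n}\E_{t_n}g_n\|_{\pp}\lesssim\|\sum_ng_n\|_{\pp}$ for all $t_1<\dots<t_N$ and $g_1,\dots,g_N\ge0$.
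\end{enumerate}
\end{theorem}

Under \eqref{eq:bounds}, condition \eqref{eq:LH} says that $\delta_t\log\pi_t$ is uniformly bounded on the atoms. Theorem~\ref{thm:prob} shows that the correct requirement is exponential integrability, at the rate $p$ in one direction and $p'$ in the other. On $D_t$, condition \eqref{eq:L} says that $p$ is $\F_t$-measurable. Thus Aoyama's hypothesis is necessary when there are no atoms. We also show in Theorem~\ref{thm:endpoint} that $p_->1$ is necessary for (d) if a sequence of atomic $\sigma$-algebras generates an atomless one. For other filtrations we do not treat (d) when $p_-=1$. It may then hold, as finite filtrations show.

We next allow weights and infinite measures, and write $\|f\|_{\pp,w}:=\|fw\|_{\pp}$ for the norm of $L^{\pp}_w$. We say that $w\in A_{\pp}$ if there is $K\ge1$ such that, for all $t\in T$,
\begin{gather}
\|\1_Q\|_{\pp,w}\|\1_Q\|_{\ppr,w^{-1}}\le K\mu(Q)\quad\text{for all atoms $Q$ of $\F_t$},\label{eq:atoms}\\
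\text{on $D_t$, the exponent $p$ agrees a.e.\ with an $\F_t$-measurable function},\label{eq:diffuse}
\end{gather}
and the inequality \eqref{eq:Ap} holds on $D_t$. We use this definition when \eqref{eq:bounds} holds, and also for $w=1$ and arbitrary $\pp$, in which case the last requirement is dropped. A weight $u$ belongs to $A_1$ if $Mu\le Lu$ for some constant $L$.

\begin{theorem}\label{thm:main}
Let $\pp$ satisfy \eqref{eq:bounds}. For every filtration and every weight $w$, Doob's maximal operator is bounded on $L^{\pp}_w$ if and only if $w\in A_{\pp}$ and some positive $h\in L^1(\mu)$ satisfies
\begin{equation}\label{eq:compatible}
w^{-1}h^{1/\pp}\in A_1\qquad\text{and}\qquad wh^{1/\ppr}\in A_1.
\end{equation}
\end{theorem}

Gon\c{c}alves, Oikari and Roberts \cite{GOR26} call such a function $h$ a \emph{compatible density}, and they proved the Euclidean counterpart of Theorem~\ref{thm:main}. Their paper is our starting point. From it we take the interpolation of admissible pairs, which turns a compatible density into a Jensen inequality with summable error, the passage from that inequality to sparse bounds, and the iteration that constructs $h$. Theorem~\ref{thm:prob} needs no density because $h=1$ serves on a probability space.

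General filtrations present two obstacles that are absent on $\R^n$. First, the diffuse part has no sets that could replace cubes. There we prove that the exponent is rigid (Lemma~\ref{lem:rigid}). Second, the construction of $h$ requires the boundedness of $M$ on the associate space. On $\R^n$ this is a theorem of Lerner \cite{Ler26a}, whose proof compares a dyadic cube with its parent. We prove a version for arbitrary filtrations (Proposition~\ref{prop:duality}). Not all of the Euclidean theory carries over: both Diening's criterion and his self-improvement theorem are false in this generality.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects notation and standard facts.

Section~\ref{sec:core} contains the proofs of both theorems. In Section~\ref{sec:suff} we establish a conditional Jensen inequality with an adapted error and sum it along a sparse sequence of stopping times. In Section~\ref{sec:nec} we prove rigidity and duality and construct the compatible density. In Section~\ref{sec:explicit} we identify \eqref{eq:L} with the condition $1\in A_{\pp}$.

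Section~\ref{sec:appl} treats weights under \eqref{eq:LH}, Burkholder's inequalities, the endpoint $p_-=1$ and two examples.

Section~\ref{sec:failure} gives the counterexamples to the martingale versions of Diening's results.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Basic definitions and notation}
\begin{itemize}
\item Relations between functions or sets hold up to null sets, and $\N=\{1,2,\dots\}$.
\item A weight is a measurable function with $0<w<\infty$. The modular of $L^{\pp}_w$ is
\[
\rho_{\pp,w}(f):=\int_\Omega|fw|^p\dmu.
\]
We omit $w$ when $w=1$, and we define $p'$ by $1/p+1/p'=1$.
\item For $f\ge0$, the function $\E_tf$ takes values in $[0,\infty]$.
\item An atom of $\F_t$ is a set $Q\in\F_t$ of positive measure that cannot be split into two sets of positive measure in $\F_t$. There are at most countably many, each has finite measure, and $\E_tf=\avg{f}{Q}:=\mu(Q)^{-1}\int_Qf\dmu$ on $Q$. Each $\F_t$-measurable subset of $D_t$ of positive measure contains sets in $\F_t$ of arbitrarily small positive measure.
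\item The constants implicit in $\lesssim$ and $\simeq$ do not depend on the functions or times involved.
\end{itemize}

\subsection*{Basic properties of variable exponent Lebesgue spaces}
For $w=1$ the following facts are in \cite[Section~3.2]{DHHR11}. The weighted versions follow on replacing $f$ by $fw$.

\begin{lemma}\label{lem:basic}
Let $p:\Omega\to[1,\infty]$ be measurable and let $w$ be a weight.
\begin{enumerate}[\upshape(i)]
\item If $0\le f_k\uparrow f$, then $\|f_k\|_{\pp,w}\uparrow\|f\|_{\pp,w}$.
\item The modular is convex, and $\|f\|_{\pp,w}\le1$ if and only if $\rho_{\pp,w}(f)\le1$. In particular, $\|f\|_{\pp,w}\le\max\{1,\rho_{\pp,w}(f)\}$.
\item If $p_+<\infty$, then $\rho_{\pp,w}(\lambda f)\le\lambda^{p_+}\rho_{\pp,w}(f)$ for $\lambda\ge1$, and $\|f\|_{\pp,w}=1$ implies $\rho_{\pp,w}(f)=1$.
\item Young's and H\"older's inequalities hold in the form
\[
\int|fg|\dmu\le\rho_{\pp,w}(f)+\rho_{\ppr,w^{-1}}(g),\qquad
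\int|fg|\dmu\le2\|f\|_{\pp,w}\|g\|_{\ppr,w^{-1}}.
\]
\item For all measurable $f$ we have $\|f\|_{\pp,w}\simeq\sup\{\int|fg|\dmu:\|g\|_{\ppr,w^{-1}}\le1\}$.
\end{enumerate}
\end{lemma}

\subsection*{Preliminaries on the maximal function}
An essential supremum is attained along a countable subfamily. By Lemma~\ref{lem:basic}(i), it is therefore enough to prove weak or strong bounds for $M$ for bounded $f\ge0$ and finitely many times $t_1<\dots<t_N$, with uniform constants. In that situation we relabel the times as $1,\dots,N$.

\begin{lemma}\label{lem:dualDoob}
The dual Doob inequality holds on $L^{\pp}_w$ if and only if $M$ is bounded on $L^{\ppr}_{w^{-1}}$.
\end{lemma}
\begin{proof}
For $f,g_n\ge0$ we have $\int f\sum_n\E_ng_n\dmu\le\int(\max_n\E_nf)\sum_ng_n\dmu$. Given $g\ge0$, equality holds if $g_n$ is the restriction of $g$ to the set where the maximum is first attained at $n$. Now use Lemma~\ref{lem:basic}(iv) and (v).
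\end{proof}

For a stopping time $\tau$ with values in $\{1,\dots,N,\infty\}$ we write $\E_\tau f:=\sum_{n}\1_{\{\tau=n\}}\E_nf$. Thus $\E_\tau f=0$ on $\{\tau=\infty\}$.

\begin{definition}
A sequence of stopping times $\tau_0\le\tau_1\le\dots\le\tau_N=\infty$ is \emph{sparse} if the pairwise disjoint sets $B_k:=\{\tau_k<\infty=\tau_{k+1}\}$, $0\le k<N$, satisfy
\begin{equation}\label{eq:sparse}
\E_{\tau_k}\1_{B_k}\ge\tfrac12\quad\text{on }\{\tau_k<\infty\}.
\end{equation}
\end{definition}

The following sparse domination is standard; compare \cite{TT13,GL26}.

\begin{proposition}\label{prop:sparse}
Let $f\ge0$ be bounded. Put $\tau_0:=1$ and $\tau_{k+1}:=\min\{n>\tau_k:\E_nf>2\E_{\tau_k}f\}$, where $\min\emptyset=\infty$. This sequence is sparse, and
\[
\max_{1\le n\le N}\E_nf\le2\sum_k\1_{B_k}\E_{\tau_k}f.
\]
\end{proposition}
\begin{proof}
By optional stopping, $2(\E_{\tau_k}f)\,\E_{\tau_k}\1_{\{\tau_{k+1}<\infty\}}\le\E_{\tau_k}(\E_{\tau_{k+1}}f)\le\E_{\tau_k}f$. This gives \eqref{eq:sparse} where $\E_{\tau_k}f>0$. Where $\E_{\tau_k}f=0$, the martingale stays at zero and $\tau_{k+1}=\infty$. Finally, the sets $B_k$ cover $\Omega$. On $B_k$, each $n$ satisfies $\tau_j\le n<\tau_{j+1}$ for some $j\le k$, and then $\E_nf\le2\E_{\tau_j}f\le2\E_{\tau_k}f$.
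\end{proof}

\section{Proofs of Theorems \ref{thm:prob} and \ref{thm:main}}\label{sec:core}

\subsection{Sufficiency}\label{sec:suff}
The conditional Jensen inequality $(\E_tf)^p\le\E_t(f^p)$ can fail when $p$ is not $\F_t$-measurable. All our estimates come from the following substitute.

\begin{definition}\label{def:J}
The pair $(\pp,w)$ has the \emph{Jensen property} if there exist $c\in(0,1]$, $H\in L^1$ and $\F_t$-measurable functions $0\le H_t\le H$ such that
\begin{equation}\label{eq:J}
\E_t\bigl[(c\,w\,\E_tf)^p\bigr]\le\E_t\bigl[(wf)^p\bigr]+H_t
\end{equation}
for all $t\in T$ and all $f\ge0$ with $\rho_{\pp,w}(f)\le1$.
\end{definition}

\begin{theorem}\label{thm:J}
Let $p:\Omega\to[1,\infty]$ and suppose that $(\pp,w)$ has the Jensen property.
\begin{enumerate}[\upshape(i)]
\item The operators $\E_\tau$ are uniformly bounded on $L^{\pp}_w$, and $\lambda\|\1_{\{Mf>\lambda\}}\|_{\pp,w}\lesssim\|f\|_{\pp,w}$.
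\item If $p_+<\infty$, then $M$ is bounded on $L^{\ppr}_{w^{-1}}$.
\end{enumerate}
\end{theorem}

The hypothesis is supplied by the next lemma, a conditional version of the key lemma of \cite{GOR26}.

\begin{lemma}\label{lem:key}
Let $w\in A_{\pp}$ and assume one of the following.
\begin{enumerate}[\upshape(i)]
\item $\mu$ is a probability measure and $w=1$.
\item $\pp$ satisfies \eqref{eq:bounds} and $(\pp,w)$ has a compatible density.
\end{enumerate}
Then both $(\pp,w)$ and $(\ppr,w^{-1})$ have the Jensen property.
\end{lemma}

\begin{remark}
Jensen inequalities with an error term also appear in \cite[Section~4.2]{DHHR11} and \cite{Sha26b}. What matters in \eqref{eq:J} is that the error is adapted and has an integrable majorant independent of $t$. This lets us move it to the disjoint sets $B_k$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:J}]
We work with times $1,\dots,N$ and write $\rho$ and $\|\cdot\|$ for the modular and the norm of $L^{\pp}_w$. Put $H_\tau:=\sum_n\1_{\{\tau=n\}}H_n$. Integrating \eqref{eq:J} over $\{\tau=n\}\in\F_n$ and summing in $n$ gives
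\begin{equation}\label{eq:Jtau}
\rho(c\,\E_\tau f)\le\rho(f)+\int H_\tau\dmu\qquad\text{if $f\ge0$ and $\rho(f)\le1$}.
\end{equation}
Hence $\E_\tau$ has norm at most $(1+\|H\|_1)/c$. If $\tau$ is the first $n$ with $\E_nf>\lambda$, then $\lambda\1_{\{\max_n\E_nf>\lambda\}}\le\E_\tau f$. This proves (i).

For (ii) we follow the telescoping argument of \cite{GOR26}. Let $(\tau_k)$ be sparse, let $0\le g\in L^{\pp}_w$, and put
\[
u_k:=\E_{\tau_k}(g\1_{B_k}),\qquad U_k:=u_0+\dots+u_k,\qquad U:=U_{N-1}.
\]
We claim that $\|U\|\lesssim\|g\|$. Granting this, for the sparse sequence of Proposition~\ref{prop:sparse} we get
\[
\int g\max_n\E_nf\dmu\le2\int fU\dmu\lesssim\|f\|_{\ppr,w^{-1}}\|g\|,
\]
and (ii) follows from Lemma~\ref{lem:basic}(v).

By (i), $\|U\|$ is finite. We may therefore scale $g$ so that $\|U\|=1$, and we must bound $\gamma:=\|g\|$ from below. The function $G:=\frac12(g/\gamma+U)$ satisfies $\rho(G)\le1$, and
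\[
u_k\le2\gamma\,\E_{\tau_k}(G\1_{B_k}).
\]
Since $U_k\1_{\{\tau_k=n\}}$ is $\F_n$-measurable, \eqref{eq:sparse} gives
\[
U_k\le2\,\E_{\tau_k}(U_k\1_{B_k})\le4\,\E_{\tau_k}(G\1_{B_k})\qquad\text{on }\{\tau_k<\infty\}.
\]
Outside this set $u_k=0$. With $U_{-1}:=0$, the mean value theorem now yields
\[
U^p=\sum_k(U_k^p-U_{k-1}^p)\le p_+\sum_ku_kU_k^{p-1}\le p_+\gamma\sum_k\bigl(4\,\E_{\tau_k}(G\1_{B_k})\bigr)^p.
\]
We multiply by $w^p$, integrate, and apply \eqref{eq:Jtau} to each $G\1_{B_k}$:
\[
1=\rho(U)\le p_+\gamma\,(4/c)^{p_+}\sum_k\Bigl(\rho(G\1_{B_k})+\int H_{\tau_k}\dmu\Bigr).
\]
As $H_n$ is $\F_n$-measurable, \eqref{eq:sparse} gives $\int H_{\tau_k}\dmu\le2\int_{B_k}H_{\tau_k}\dmu\le2\int_{B_k}H\dmu$. The sets $B_k$ are disjoint, so the last sum is at most $1+2\|H\|_1$. Thus $\gamma\gtrsim1$.
\end{proof}

Lemma~\ref{lem:key} and Theorem~\ref{thm:J}(ii), applied to $(\ppr,w^{-1})$, give the sufficiency in Theorem~\ref{thm:main}.

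\subsection*{Proof of Lemma~\ref{lem:key}}
On the diffuse part, \eqref{eq:J} will hold without error. On an atom we use the method of \cite{GOR26}. The Muckenhoupt condition handles functions of modular $1$, the density handles functions of a certain small modular, and interpolation covers the values in between. We place the constants so that the argument allows $1\le p\le\infty$.

\begin{definition}
Let $Q$ be an atom and $K\ge1$. A number $\theta>0$ is \emph{$K$-admissible} on $Q$ if there are constants $a,b>0$ with
\begin{equation}\label{eq:adm}
\rho_{\pp,w}(a\1_Q)\le\theta,\qquad\rho_{\ppr,w^{-1}}(b\1_Q)\le\theta,\qquad\theta\le Kab\,\mu(Q).
\end{equation}
\end{definition}

This notion does not change when $(\pp,w)$ is replaced by $(\ppr,w^{-1})$, and neither does the $A_{\pp}$ condition.

\begin{lemma}\label{lem:adm}
The $K$-admissible numbers on $Q$ form an interval. If $\theta$ is one of them and $f\ge0$ satisfies $\rho_{\pp,w}(f\1_Q)\le\theta$, then
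\[
\rho_{\pp,w}\bigl((2K)^{-1}\avg{f}{Q}\1_Q\bigr)\le\theta.
\]
\end{lemma}
\begin{proof}
Let $(a_i,b_i,\theta_i)$, $i=0,1$, satisfy \eqref{eq:adm} and let $0<\eta<1$. Then
\[
\rho_{\pp,w}(a_0^{1-\eta}a_1^\eta\1_Q)\le\rho_{\pp,w}(a_0\1_Q)^{1-\eta}\rho_{\pp,w}(a_1\1_Q)^\eta\le\theta_0^{1-\eta}\theta_1^\eta.
\]
Indeed, on $\{p<\infty\}$ this is H\"older's inequality, and on $\{p=\infty\}$ all three integrands vanish. The same holds for $b_0^{1-\eta}b_1^\eta$, and the third condition in \eqref{eq:adm} is preserved by geometric means. So $\theta_0^{1-\eta}\theta_1^\eta$ is $K$-admissible.

For the second claim, Young's inequality gives $b\int_Qf\dmu\le2\theta\le2Kab\,\mu(Q)$. Hence $\avg{f}{Q}\le2Ka$, and the first condition in \eqref{eq:adm} applies.
\end{proof}

\begin{lemma}\label{lem:small}
Let $w\in A_{\pp}$, where either $w=1$ or \eqref{eq:bounds} holds. Suppose there are $K\ge1$ and $0\le H\in L^1$ such that every atom $Q$ of every $\F_t$ has a $K$-admissible number $\theta_Q\le\mu(Q)\essinf_QH$. Then $(\pp,w)$ and $(\ppr,w^{-1})$ have the Jensen property.
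\end{lemma}
\begin{proof}
By symmetry we only treat $(\pp,w)$. Enlarge $K$ so that it also serves in the $A_{\pp}$ condition. Let $c:=(2K)^{-1}$, and let $H_t$ equal $\theta_Q/\mu(Q)$ on each atom $Q$ of $\F_t$ and $0$ on $D_t$. Fix $f\ge0$ with $\rho_{\pp,w}(f)\le1$.

Let $Q$ be an atom. By \eqref{eq:atoms}, the number $1$ is $K$-admissible, with $a=\|\1_Q\|_{\pp,w}^{-1}$ and $b=\|\1_Q\|_{\ppr,w^{-1}}^{-1}$. The number $\max\{\rho_{\pp,w}(f\1_Q),\theta_Q\}$ either equals $\theta_Q$ or lies in $[\theta_Q,1]$. By Lemma~\ref{lem:adm} it is $K$-admissible, and
\[
\rho_{\pp,w}\bigl(c\avg{f}{Q}\1_Q\bigr)\le\rho_{\pp,w}(f\1_Q)+\theta_Q.
\]
Dividing by $\mu(Q)$ gives \eqref{eq:J} on $Q$.

On $D_t$ the exponent is $\F_t$-measurable. The usual proof of the conditional H\"older inequality therefore applies on $D_t\cap\{1<p<\infty\}$. Together with \eqref{eq:Ap} it gives
\[
\E_t\bigl[(w\,\E_tf)^p\bigr]=(\E_tf)^p\,\E_tw^p\le\E_t\bigl[(wf)^p\bigr](\E_tw^{-p'})^{p/p'}\,\E_tw^p\le K^p\,\E_t\bigl[(wf)^p\bigr].
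\]
The values $p=1$ and $p=\infty$ occur only when $w=1$. On $D_t\cap\{p=1\}$ the inequality \eqref{eq:J} is trivial. On $D_t\cap\{p=\infty\}\in\F_t$ we have $f\le1$, hence $\E_tf\le1$, and its left-hand side vanishes.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We verify the hypothesis of Lemma~\ref{lem:small}. In case (i), take $a=b=1$, $\theta_Q=\mu(Q)$ and $H=1$.

In case (ii), let $u:=w^{-1}h^{1/p}$ and $v:=wh^{1/p'}$, and choose $L\ge1$ with $Mu\le Lu$ and $Mv\le Lv$. Note that
\[
uv=h,\qquad u^{p-1}w^p=v,\qquad v^{p'-1}w^{-p'}=u.
\]
For an atom $Q$ put $a:=\essinf_Qu$ and $b:=\essinf_Qv$. Then $\avg{u}{Q}\le La$ and $\avg{v}{Q}\le Lb$, so in particular $a,b>0$. Moreover,
\[
\rho_{\pp,w}(a\1_Q)\le a\int_Qu^{p-1}w^p\dmu=a\int_Qv\dmu\le Lab\,\mu(Q),
\]
and likewise $\rho_{\ppr,w^{-1}}(b\1_Q)\le Lab\,\mu(Q)$. Thus $\theta_Q:=Lab\,\mu(Q)$ is $L$-admissible. Since $ab\le h$ on $Q$, we can take $H=Lh$.
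\end{proof}

\subsection{Necessity}\label{sec:nec}
We begin with the information carried by a single conditional expectation.

\begin{lemma}\label{lem:rigid}
Let $p:\Omega\to[1,\infty]$, let $w$ be a weight, and fix $t$. Suppose that
\begin{equation}\label{eq:weakEt}
\lambda\|\1_{\{\E_tf>\lambda\}}\|_{\pp,w}\le C\|f\|_{\pp,w}\qquad\text{for all $f\ge0$ and $\lambda>0$}.
\end{equation}
Then \eqref{eq:diffuse} holds, and \eqref{eq:atoms} holds with $K$ depending only on $C$.
\end{lemma}
\begin{proof}
For an atom $Q$, letting $\lambda\uparrow\avg{f}{Q}$ in \eqref{eq:weakEt} gives $\avg{f}{Q}\|\1_Q\|_{\pp,w}\le C\|f\|_{\pp,w}$. Now \eqref{eq:atoms} follows from Lemma~\ref{lem:basic}(v).

For rational $r>1$ let $G_r:=D_t\cap\{\E_t\1_{\{p<r\}}>0\}\in\F_t$. We claim that
\begin{equation}\label{eq:separate}
\mu\bigl(G_r\cap\{\E_t\1_{\{p>s\}}>0\}\bigr)=0\qquad\text{for all rational }s>r.
\end{equation}
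Every measurable set $E$ is contained in $\{\E_t\1_E>0\}$. Hence \eqref{eq:separate} implies $D_t\cap\{p<r\}\subseteq G_r\subseteq\{p\le r\}$. It follows that $p(x)=\inf\{r:x\in G_r\}$ for almost every $x\in D_t$, which is \eqref{eq:diffuse}.

Suppose that \eqref{eq:separate} fails for some $r<s$. For $m\in\N$ put
\[
E^-:=\{p<r,\ w<m\},\qquad E^+:=\{p>s,\ w>1/m\}.
\]
By monotone convergence, for large $m$ the set $D_t\cap\{\E_t\1_{E^-}>1/m\}\cap\{\E_t\1_{E^+}>1/m\}$ has positive measure. Fix such an $m$. This set contains sets $F\in\F_t$ of arbitrarily small measure $\varepsilon\in(0,1)$. Since $\mu(F\cap E^+)\ge\varepsilon/m$, the definition of the norm gives
\[
\|\1_{F\cap E^-}\|_{\pp,w}\le m\,\varepsilon^{1/r},\qquad
\|\1_F\|_{\pp,w}\ge\|\1_{F\cap E^+}\|_{\pp,w}\ge m^{-1}(\varepsilon/m)^{1/s}.
\]
On the other hand, $\E_t\1_{F\cap E^-}>1/m$ on $F$. So \eqref{eq:weakEt} yields $\varepsilon^{1/s}\le Cm^4\varepsilon^{1/r}$, which is false for small $\varepsilon$.
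\end{proof}

Next we pass to the associate space. The idea of playing the concavity of the space against the boundedness of $M$ is due to Lerner \cite{Ler26a}. In place of his corona decomposition we use the pointwise estimate \eqref{eq:pointwise}, which is insensitive to jumps of the filtration.

\begin{proposition}\label{prop:duality}
Let $p_+<\infty$. If $M$ is bounded on $L^{\pp}_w$, then it is bounded on $L^{\ppr}_{w^{-1}}$.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the norm of $M$ on $L^{\pp}_w$. By Lemma~\ref{lem:dualDoob} it suffices to prove the dual Doob inequality on this space. Let $g_1,\dots,g_N\ge0$ with $g:=\sum_ng_n\in L^{\pp}_w$, and put
\[
U_0:=0,\qquad U_n:=\sum_{l\le n}\E_lg_l,\qquad U:=U_N.
\]
Since $U\le N\,Mg$, the norm of $U$ is finite, and we may assume that it equals $1$. By the tower property,
\begin{equation}\label{eq:potential}
\E_n(U-U_{n-1})=\sum_{l\ge n}\E_ng_l\le Mg.
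\end{equation}
Fix a positive integer $J\ge(4\Lambda)^{p_+}$, let $\beta:=2^{1/J}$, and consider the disjoint sets
\[
\Omega_i:=\bigcup_{j\in i+J\mathbb Z}\{\beta^j<U\le\beta^{j+1}\},\qquad i=1,\dots,J.
\]
We claim that, for each $i$,
\begin{equation}\label{eq:pointwise}
U\le2M(U\1_{\Omega_i})+\frac{2}{\beta-1}Mg.
\end{equation}
Let $j\in i+J\mathbb Z$. At a point of the set $\{U_{n-1}\le\beta^j<U_n\}\in\F_n$, either $\beta^j<U\le\beta^{j+1}$ or $U-U_{n-1}>(\beta-1)\beta^j$. On this set we thus have
\[
\beta^j\le U\1_{\Omega_i}+\frac{U-U_{n-1}}{\beta-1}.
\]
Apply $\E_n$, use \eqref{eq:potential}, and take the union over $n$. This gives
\[
\beta^j\le M(U\1_{\Omega_i})+\frac{Mg}{\beta-1}\qquad\text{on }\{U>\beta^j\}.
\]
Wherever $0<U<\infty$ there is $j\in i+J\mathbb Z$ with $\beta^j<U\le2\beta^j$, and \eqref{eq:pointwise} follows.

As $\rho_{\pp,w}(U)=1$, some $i$ satisfies $\rho_{\pp,w}(U\1_{\Omega_i})\le1/J$. By Lemma~\ref{lem:basic}(iii), $\|U\1_{\Omega_i}\|_{\pp,w}\le J^{-1/p_+}\le(4\Lambda)^{-1}$. Taking norms in \eqref{eq:pointwise} for this $i$, we obtain
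\[
1\le\frac12+\frac{2\Lambda}{\beta-1}\|g\|_{\pp,w}.
\]
Hence $\|g\|_{\pp,w}\gtrsim1$, with a constant depending only on $\Lambda$ and $p_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}; necessity]
Lemma~\ref{lem:rigid} gives \eqref{eq:atoms} and \eqref{eq:diffuse}. By Proposition~\ref{prop:duality}, there is $\Lambda\ge1$ that bounds the norm of $M$ on both $L^{\pp}_w$ and $L^{\ppr}_{w^{-1}}$.

We can now run the simultaneous Rubio de Francia iteration of \cite{GOR26}. Choose $h_0>0$ with $\int h_0\dmu=1/3$, and define
\[
h_{k+1}:=\max\Biggl\{h_0,\ \biggl(\frac{wM(w^{-1}h_k^{1/p})}{3\Lambda}\biggr)^{p},\ \biggl(\frac{w^{-1}M(wh_k^{1/p'})}{3\Lambda}\biggr)^{p'}\Biggr\}.
\]
Suppose that $\int h_k\dmu\le1$. Then $\|w^{-1}h_k^{1/p}\|_{\pp,w}\le1$, so by Lemma~\ref{lem:basic}(ii) the second entry has integral at most $1/3$. The same is true of the third entry. By induction, $\int h_k\dmu\le1$ for all $k$. Since $h_0\le h_1$ and $M$ is monotone, the sequence increases to a positive function $h\in L^1$.

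Put $u:=w^{-1}h^{1/p}$, $v:=wh^{1/p'}$ and $L:=3\Lambda$. For all $t$ and $k$ we have $\E_t(w^{-1}h_k^{1/p})\le Lw^{-1}h_{k+1}^{1/p}\le Lu$. Letting $k\to\infty$ gives $Mu\le Lu$, and similarly $Mv\le Lv$. Thus $h$ is a compatible density.

It remains to check \eqref{eq:Ap} on $D_t$. We have $w^p=vu^{1-p}$ and $w^{-p'}=uv^{1-p'}$, while $u\ge\E_tu/L$ and $v\ge\E_tv/L$. Because of \eqref{eq:diffuse}, on $D_t$ this gives
\[
\E_tw^p\le(\E_tu/L)^{1-p}\,\E_tv,\qquad\E_tw^{-p'}\le(\E_tv/L)^{1-p'}\,\E_tu.
\]
Therefore $(\E_tw^p)^{1/p}(\E_tw^{-p'})^{1/p'}\le L$ on $D_t$.
\end{proof}

\subsection{The explicit condition}\label{sec:explicit}

\begin{lemma}\label{lem:explicit}
For $p:\Omega\to[1,\infty]$, condition \textup{(a)} of Theorem~\ref{thm:prob} holds if and only if $1\in A_{\pp}$.
\end{lemma}
\begin{proof}
We may restrict attention to $c\le1/2$. On $D_t$, the bracket in \eqref{eq:L} is infinite where $\delta_t\ne0$ and at most $1$ where $\delta_t=0$. So \eqref{eq:L} holds on $D_t$ if and only if \eqref{eq:diffuse} does.

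Let $Q$ be an atom, $m:=\mu(Q)$ and $\alpha:=\avg{1/p}{Q}$. On $Q$ we have $\delta_t=1/p-\alpha$ and $-\delta_t=1/p'-(1-\alpha)$. Hence \eqref{eq:L} on $Q$ reads
\begin{equation}\label{eq:LQ}
\rho_{\pp}(c\,m^{-\alpha}\1_Q)+\rho_{\ppr}(c\,m^{\alpha-1}\1_Q)\le1.
\end{equation}
This implies $\|\1_Q\|_{\pp}\le m^\alpha/c$ and $\|\1_Q\|_{\ppr}\le m^{1-\alpha}/c$, and so \eqref{eq:atoms} with $K=c^{-2}$.

For the converse we use a standard lower bound; compare \cite[Section~4.5]{DHHR11}. Since $\rho_{\ppr}(m^{-1/p'}\1_Q)\le1$, the inequalities of Jensen and H\"older give
\[
m^\alpha\le\avg{m^{1/p}}{Q}=\int_Qm^{-1/p'}\dmu\le2\|\1_Q\|_{\pp}.
\]
Likewise $m^{1-\alpha}\le2\|\1_Q\|_{\ppr}$. Thus \eqref{eq:atoms} implies $\|\1_Q\|_{\pp}\le2Km^\alpha$ and $\|\1_Q\|_{\ppr}\le2Km^{1-\alpha}$. By convexity, \eqref{eq:LQ} holds with $c=(4K)^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
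Assume (a). By Lemmas~\ref{lem:explicit} and \ref{lem:key}, both $(\pp,1)$ and $(\ppr,1)$ have the Jensen property. Theorem~\ref{thm:J}(i) gives (b) and (c). If $p_->1$, then $\ppr$ is bounded, and Theorem~\ref{thm:J}(ii) for $\ppr$ gives (d). If $p_+<\infty$, then Theorem~\ref{thm:J}(ii) and Lemma~\ref{lem:dualDoob} give (e).

Conversely, each of (b)--(e) implies \eqref{eq:weakEt} with $w=1$, uniformly in $t$. Lemmas~\ref{lem:rigid} and \ref{lem:explicit} then give (a).
\end{proof}

\section{Applications and examples}\label{sec:appl}
Throughout this section $\mu$ is a probability measure. We first show that under \eqref{eq:LH} the Muckenhoupt condition alone is enough. This is a martingale counterpart of the theorem of Cruz-Uribe, Diening and H\"ast\"o \cite{CDH11}.

\begin{theorem}\label{thm:LH}
Let $\pp$ satisfy \eqref{eq:bounds} and \eqref{eq:LH}. Then $M$ is bounded on $L^{\pp}_w$ if and only if $w\in A_{\pp}$.
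\end{theorem}
\begin{proof}
Necessity is part of Theorem~\ref{thm:main}. Let $w\in A_{\pp}$. For an atom $Q$, put $m:=\mu(Q)\le1$, $r:=p_-(Q)$, $s:=p_+(Q)$ and
\[
a:=m^{1/r}\|\1_Q\|_{\pp,w}^{-1},\qquad b:=m^{1/s'}\|\1_Q\|_{\ppr,w^{-1}}^{-1}.
\]
Since $p\ge r$ and $p'\ge s'$ on $Q$, both modulars in \eqref{eq:adm} are at most $m$. By \eqref{eq:atoms} and \eqref{eq:LH},
\[
Kab\,m\ge m^{1+1/r-1/s}\ge m^{1+s-r}\ge m/C.
\]
So $m$ is $CK$-admissible on $Q$. Apply Lemma~\ref{lem:small} with $H=1$, and then Theorem~\ref{thm:J}(ii) to $(\ppr,w^{-1})$.
\end{proof}

Now let $T=\N$. For a martingale $(f_n)$ put $f_0:=0$, $d_n:=f_n-f_{n-1}$ and
\[
f_N^*:=\max_{n\le N}|f_n|,\qquad S_Nf:=\Bigl(\sum_{n\le N}|d_n|^2\Bigr)^{1/2}.
\]
A function $f\in L^1$ is identified with the martingale $f_n=\E_nf$. Part (i) below extends the Burkholder--Davis--Gundy inequality of \cite{Wei21}. Part (ii) shows that Theorems~\ref{thm:prob} and \ref{thm:main} also characterize Burkholder's inequalities \cite{Bur66}.

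\begin{theorem}\label{thm:burk}
Let $T=\N$.
\begin{enumerate}[\upshape(i)]
\item If $1\le p_-\le p_+<\infty$ and \eqref{eq:L} holds, then $\|f_N^*\|_{\pp}\simeq\|S_Nf\|_{\pp}$ for all martingales.
\item Let $\pp$ satisfy \eqref{eq:bounds}. The boundedness of $M$ on $L^{\pp}_w$ is equivalent to each of the following, required for all $f\in L^1$ and $N\in\N$:
\begin{gather}
\|f_N\|_{\pp,w}\lesssim\|S_Nf\|_{\pp,w}\lesssim\|f\|_{\pp,w};\label{eq:square}\\
\Bigl\|\sum_{n\le N}v_nd_n\Bigr\|_{\pp,w}\lesssim\|f\|_{\pp,w}\quad\text{for all predictable $(v_n)$ with $|v_n|\le1$}.\label{eq:transform}
\end{gather}
\end{enumerate}
\end{theorem}
\begin{proof}
We first show, by an argument of Garsia \cite{Gar73}, that
\begin{equation}\label{eq:BDG}
\|f_N^*\|_{\pp,w}\simeq\|S_Nf\|_{\pp,w}\quad\text{whenever $M$ is bounded on }L^{\ppr}_{w^{-1}}.
\end{equation}
Davis's inequality \cite{Dav70} states that $\|f_N^*\|_1\simeq\|S_Nf\|_1$ with absolute constants. Applied to the martingales $(\1_G(f_l-f_{n-1}))_{l\ge n}$ with $G\in\F_n$, it gives
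\[
\E_n\max_{n\le l\le N}|f_l-f_{n-1}|\simeq\E_n\Bigl(\sum_{l=n}^N|d_l|^2\Bigr)^{1/2}.
\]
Hence $\E_n(U_N-U_{n-1})\lesssim\E_nV$, both for $(U_n,V)=(f_n^*,S_Nf)$ and for $(U_n,V)=(S_nf,f_N^*)$. For bounded $g\ge0$, summation by parts gives
\[
\int U_Ng\dmu\le\sum_{n\le N}\int(U_n-U_{n-1})g_n^*\dmu=\sum_{n\le N}\int(U_N-U_{n-1})(g_n^*-g_{n-1}^*)\dmu\lesssim\int V\,Mg\dmu.
\]
Now \eqref{eq:BDG} follows from Lemma~\ref{lem:basic}(iv) and (v).

Condition \eqref{eq:L} is symmetric in $p$ and $p'$, so (i) follows from \eqref{eq:BDG} and Theorem~\ref{thm:prob}. In (ii), the boundedness of $M$ implies \eqref{eq:square} by Proposition~\ref{prop:duality} and \eqref{eq:BDG}. Next, \eqref{eq:square} implies \eqref{eq:transform}, because the transform does not increase the square function.

Finally, assume \eqref{eq:transform}. Let $f\ge0$ be bounded and take the stopping times of Proposition~\ref{prop:sparse}. Put $x_0:=f_1$ and $x_k:=f_{\tau_k\wedge N}-f_{\tau_{k-1}\wedge N}$ for $1\le k\le N$. Then $\E_{\tau_k}f\le2|x_k|$, and so
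\[
f_N^*\le4\max_k|x_k|\le\frac{4}{2^{N+1}}\sum_{\epsilon\in\{-1,1\}^{N+1}}\Bigl|\sum_k\epsilon_kx_k\Bigr|.
\]
Each inner sum is a transform of $f$, with $v_1=\epsilon_0$ and $v_n=\epsilon_k$ on $\{\tau_{k-1}<n\le\tau_k\}\in\F_{n-1}$. Thus $\|f_N^*\|_{\pp,w}\lesssim\|f\|_{\pp,w}$.
\end{proof}

For the usual atomic filtrations, such as the dyadic and Vilenkin filtrations, Doob's inequality can be decided for every exponent.

\begin{theorem}\label{thm:endpoint}
Let $T=\N$. Suppose that each $\F_n$ is generated by atoms and that $\F_\infty:=\sigma(\bigcup_n\F_n)$ has no atoms. For $p:\Omega\to[1,\infty]$, the operator $M$ is bounded on $L^{\pp}$ if and only if $p_->1$ and \eqref{eq:L} holds.
\end{theorem}
\begin{proof}
Let $M$ have norm at most $\Lambda$, where $\Lambda\ge1$. By Theorem~\ref{thm:prob} we only need to show that $p_->1$. The conditional expectation given $\F_\infty$ is dominated by $M$, so $p$ is $\F_\infty$-measurable by Lemma~\ref{lem:rigid}. Suppose that $B:=\{p\le1+1/k\}$ has positive measure, where $k\in\N$. We bound $k$ in terms of $\Lambda$.

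Choose $R_n\in\F_\infty$ containing exactly half of each atom of $\F_n$. For $g\in L^1(\F_\infty)$ we have $\|\E_n(2g\1_{R_n})-\E_ng\|_1\le2\|g-\E_ng\|_1$, and therefore
\begin{equation}\label{eq:halving}
\E_n(2g\1_{R_n})\to g\quad\text{in }L^1.
\end{equation}
Let $f\ge0$ be bounded, $\F_\infty$-measurable and zero outside $B$. Put
\[
f^{(n)}:=2f\1_{R_n},\qquad I(f):=\int_{B\cap\{f=0\}}(Mf)^p\dmu.
\]
We claim that
\begin{equation}\label{eq:step}
\rho_{\pp}(f)\le\lim_{n}\rho_{\pp}(f^{(n)})\le2^{1/k}\rho_{\pp}(f),\qquad\liminf_nI(f^{(n)})\ge I(f)+\tfrac12\rho_{\pp}(f).
\end{equation}
By \eqref{eq:halving}, the first limit equals $\int2^{p-1}f^p\dmu$, which gives the first assertion. For the second, split the domain of $I(f^{(n)})$ into $B\cap\{f=0\}$ and $\{f>0\}\setminus R_n$. For each fixed $j$, \eqref{eq:halving} gives $\E_jf^{(n)}\to\E_jf$ boundedly and in measure. So the first part contributes at least $I(f)$ in the limit. On the second part we use $Mf^{(n)}\ge\E_nf^{(n)}$. These functions tend to $f$ boundedly and in measure, and $\int_{\Omega\setminus R_n}f^p\dmu\to\frac12\rho_{\pp}(f)$. This proves \eqref{eq:step}.

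Start from the multiple of $\1_B$ with modular $1$ and apply \eqref{eq:step} $k$ times, each time with $n$ large enough. We obtain $f$ with $\rho_{\pp}(f)\le3$ and $I(f)\ge k/3$. But $\|Mf\|_{\pp}\le3\Lambda$ and $p\le2$ on $B$, so $I(f)\le9\Lambda^2$. Hence $k\le27\Lambda^2$.
\end{proof}

\begin{example}[Brownian motion]
Let $(\F_t)_{t\ge0}$ be the completed filtration of a Brownian motion started at the origin. For $t>0$ the $\sigma$-algebra $\F_t$ has no atoms. Suppose that Doob's inequality holds on $L^{\pp}_w$ for some weight $w$, even in the weak form. By Lemma~\ref{lem:rigid}, $p$ is $\F_t$-measurable for all $t>0$. By Blumenthal's zero--one law, $p$ is constant.
\end{example}

\begin{example}[Rademacher series]
Consider the dyadic filtration of $[0,1)$, the Rademacher functions $r_k$, and
\[
\frac1p=a_0+\sum_{k\ge1}a_kr_k,\qquad\sum_{k\ge1}|a_k|<\min\{a_0,1-a_0\}.
\]
Then Doob's inequality holds on $L^{\pp}$ if and only if $s_n^2:=\sum_{k>n}a_k^2=O(n^{-2})$.

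Indeed, $\pi_n=2^{-n}$, and $\delta_n=\sum_{k>n}a_kr_k$ is independent of $\F_n$. Since \eqref{eq:bounds} holds, \eqref{eq:L} amounts to a uniform bound for $\E_n[2^{-np\delta_n}+2^{np'\delta_n}]$. The bracket lies between $2^{n|\delta_n|}$ and $2\cdot2^{nR|\delta_n|}$, where $R$ bounds $p$ and $p'$. It remains to note that
\[
\lambda^2s_n^2/2\le\int_0^1e^{\lambda|\delta_n|}\,\mathrm dx\le2e^{\lambda^2s_n^2/2},\qquad\lambda>0.
\]
In comparison, \eqref{eq:LH} means that $\sum_{k>n}|a_k|=O(n^{-1})$. For $a_k=\varepsilon k^{-\gamma}$ with $\gamma>1$, Doob's inequality thus holds exactly when $\gamma\ge3/2$, while \eqref{eq:LH} requires $\gamma\ge2$.
\end{example}

\section{Failure of the Diening condition for general filtrations}\label{sec:failure}
Under \eqref{eq:bounds}, Diening \cite[Theorem~8.1]{Die05} showed that boundedness of the Hardy--Littlewood maximal operator on $L^{\pp}(\R^n)$ is equivalent to each of two properties. One is a uniform bound for averages over disjoint cubes. The other is boundedness on $L^{s\pp}(\R^n)$ for some $s<1$. The martingale version of the first property is a uniform bound for $\E_\tau$ over all stopping times.

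We show that both equivalences fail for general filtrations. In particular, the compatible density cannot be removed from Theorem~\ref{thm:main} once either an infinite measure or a weight is allowed. Case (ii) below is a discrete form of the example in \cite[Section~5]{GOR26}, which was communicated to its authors by Lorist. Case (i) has no analogue on $\R^n$.

\begin{proposition}\label{prop:counter}
In each of the following cases there are a filtered space and an exponent with values in $\{2,4\}$ such that the operators $\E_\tau$ are uniformly bounded on $L^{\pp}_w$, but $M$ is unbounded:
\begin{enumerate}[\upshape(i)]
\item $\mu$ is infinite and $w=1$;
\item $\mu$ is a probability measure and $w$ is a suitable weight.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Omega$ consist of distinct points $x_k,y_k$, $k\in\N$, and put $p(x_k):=4$ and $p(y_k):=2$. The norm of $L^{\pp}_w$ is then equivalent to the sum of a weighted $\ell^4$ norm and a weighted $\ell^2$ norm. In case (i), let
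\[
\mu\{x_k\}:=16^k,\qquad\mu\{y_k\}:=4^k,\qquad Q_k:=\{x_j,y_j:j\le k\},\qquad\lambda_k:=2^k.
\]
In case (ii), let $w(x_k):=2^{-k/2}$, $w(y_k):=1$ and
\[
\mu\{x_k\}:=\mu\{y_k\}:=\tfrac32\,4^{-k},\qquad Q_k:=\{x_j,y_j:j\ge k\},\qquad\lambda_k:=2^{-k}.
\]
The set $Q_k$ and the singletons outside it generate a $\sigma$-algebra, which we call $\F_{-k}$ in case (i) and $\F_k$ in case (ii). This defines a filtration. Summing geometric series, in both cases we find $\mu(Q_k)\simeq\mu\{x_k\}$ and
\[
\|\1_{\{x_k\}}\|_{\pp,w}\simeq\|\1_{\{y_k\}}\|_{\pp,w}\simeq\|\1_{Q_k}\|_{\pp,w}\simeq\lambda_k,\qquad\|\1_{Q_k}\|_{\ppr,w^{-1}}\simeq\mu(Q_k)/\lambda_k.
\]
By H\"older's inequality, the operators $f\mapsto\avg{f}{Q_k}\1_{Q_k}$ are uniformly bounded. The sets $Q_k$ are nested, so a stopping time $\tau$ stops on at most one of these atoms. Hence $\E_\tau f\le f+\avg{f}{Q_k}\1_{Q_k}$ for some $k$ and all $f\ge0$, and the operators $\E_\tau$ are uniformly bounded.

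Now let $f(x_k):=\lambda_k^{-1}k^{-1/2}$ and $f(y_k):=0$. Then $\rho_{\pp,w}(f)\simeq\sum_kk^{-2}<\infty$. On the other hand, $Mf(y_k)\ge\avg{f}{Q_k}\gtrsim\lambda_k^{-1}k^{-1/2}$. Therefore $\rho_{\pp,w}(Mf)\gtrsim\sum_kk^{-1}=\infty$, and $Mf\notin L^{\pp}_w$.
\end{proof}

Self-improvement fails even on a probability space without weights. This parallels the example of Bonami and L\'epingle \cite{BL79} for martingale $A_p$ weights.

\begin{proposition}
There are a filtered probability space and an exponent with values in $\{4/3,2\}$ such that $M$ is bounded on $L^{\pp}$, but not on $L^{s\pp}$ for any $s\in(3/4,1)$.
\end{proposition}
\begin{proof}
On the same set $\Omega$, put $m_k:=2^{-k}$ and
\[
\mu\{x_k\}:=m_k-m_k^2,\qquad\mu\{y_k\}:=m_k^2,\qquad p(x_k):=2,\qquad p(y_k):=4/3.
\]
Let $\F_n$ be generated by all pairs $P_k:=\{x_k,y_k\}$ and the singletons $\{x_k\}$ with $k<n$. Singletons satisfy \eqref{eq:atoms} with $K=1$ for every exponent. For $3/4<s\le1$ we have
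\[
\frac{\|\1_{P_k}\|_{s\pp}\|\1_{P_k}\|_{(s\pp)'}}{m_k}\simeq m_k^{\frac1{2s}-1}\Bigl(m_k^{1-\frac1{2s}}+m_k^{2-\frac3{2s}}\Bigr)=1+m_k^{1-\frac1s}.
\]
This is bounded in $k$ exactly when $s=1$. The claim follows from Lemma~\ref{lem:explicit} and Theorem~\ref{thm:prob}.
\end{proof}

\section*{AI disclosure statement}
The arguments and the text of this paper were produced by a large language model.

\end{document}
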